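# A sharp threshold for substitute adjustment under finite variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Substitute adjustment recovers a latent class from $p$ conditionally independent variables and adjusts a regression for the recovered label. Adams and Hansen proved that the resulting estimator is asymptotically equivalent to the oracle estimator, which knows the class. They assume accurate estimates of the component means. They also need the separation to grow faster than the sample size $n$, or faster than $\log n$ for sub-Gaussian variables. We determine the exact worst-case threshold for this equivalence, including its constant, for all relative sizes of $p$ and the training sample. The threshold is of order $\log n$ although only conditional variances are assumed. It is attained by an explicit procedure that learns both the recovery map and the number of classes. When the dimension is moderate relative to the training sample, no estimator has a lower threshold. In very high dimension, an errors-in-variables estimator can succeed where every substitute fails.

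## 1. Introduction

The deconfounder of Wang and Blei (2019) adjusts an outcome regression for a latent variable reconstructed from the regressors. Adams and Hansen (2024) separated this statistical procedure from its causal interpretation and named it substitute adjustment. Their main result, Theorem 2, concerns a finite mixture with conditionally independent coordinates. A nearest-mean rule is trained on $m$ observations and used in a regression with $n$ further observations.

Let $\mathrm{sep}(p)$ be the smallest squared distance between two component means in $\mathbb R^p$. Their theorem gives equivalence with the oracle to order $o_P(n^{-1/2})$ if $\mathrm{sep}(p)/n\to\infty$, or if $\mathrm{sep}(p)/\log n\to\infty$ and the coordinates are sub-Gaussian. In both cases it is assumed that the means have been estimated with relative error at most $1/10$, except with probability $o(1/n)$. How to construct such estimates is raised there as an open question.

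This leaves three questions: (1) are light tails needed for logarithmic growth to suffice; (2) can the recovery map be learned without further assumptions, also when $p\gg m$; (3) what is the exact threshold? We answer them with two contributions.

**A recovery map for finite variances.** Scale the conditional variances to be at most one. For two equally likely classes with means $\pm a\in\mathbb R^p$, put
$$
I=\frac12\sum_{j=1}^p\log(1+a_j^2),\qquad J=\frac{I^2}{I+p/(2m)} .
$$
We learn a recovery map with mislabeling rate $e^{-(1-o(1))J}$ from unlabeled data. The result holds for any fixed number of classes with arbitrary fixed weights. When the $a_j$ are small, $J$ is the optimal exponent for Gaussian mixtures, so heavy tails cost nothing in the exponent.

**A sharp threshold.** If the outcome and the target regressor have $q\ge2$ moments, the threshold for oracle equivalence is
$$
J=\frac{q}{2(q-1)}\log n .
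$$
Above it our procedure is oracle equivalent, uniformly over outcomes. Below it no method of recovery has this property in all models. For example, under strong separation and bounded mean differences, the requirement $p\gg n$ of Adams and Hansen becomes $p\ge C\log n$, with $m\to\infty$ at any rate.

Section 2 gives the model, Section 3 the results, and Section 4 their limitations. Proofs are in Appendix A.

### 1.1. Relation to existing literature

It is known that two-stage regression tolerates a mislabeling rate of $o(n^{-1/2})$ under suitable outcome assumptions; see Battaglia et al. (2024) and Luo, Guo and Gu (2026). The latter prove that this rate is sharp for a linear Gaussian outcome model, and attain it by spectral clustering of binary items. Our Theorem 1 is an assumption-lean version of that principle. The main new work concerns recovery and the lower bounds.

The form of $J$ comes from Gaussian clustering. Ndaoud (2022) found the sharp exponent for two components, and we use his reduction to a supervised Bayesian problem in one lower bound. Giraud and Verzelen (2019) obtained the exponent up to a constant for several sub-Gaussian components. Dreveton et al. (2024) treat parametric sub-exponential families.

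For heavy tails, Jana, Fan and Kulkarni (2024) work in bounded dimension, with rates governed by the tail of the noise. Diakonikolas et al. (2023) study mixtures with bounded covariances. Dasgupta et al. (2005) and Chaudhuri and Rao (2008) exploit independence of the coordinates to obtain separation conditions for learning. We know of no earlier sharp exponent for clustering under finite variances alone.

The quantity $(1+a_j^2)^{-1/2}$ is the largest Hellinger affinity compatible with the given means and variances. This result and the extremal two-point laws are due to Nishiyama (2020). Logarithmically growing scores go back to Catoni (2012), and van Parys and Zwart (2026) show that such scores attain Nishiyama's exponent in i.i.d. location estimation. Proposition 1 below is a variant with explicit dependence on errors in the means, which we need because all $p$ scores are learned. Our initialization modifies the semidefinite program of Peng and Wei (2007). It is analyzed through Grothendieck's inequality, following Guédon and Vershynin (2016).

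## 2. Substitute adjustment

### 2.1. The model

All limits are for $n\to\infty$ with $m\to\infty$. The dimension $p$ and the distributions may depend on $n$, except where stated. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_q$ for the $L^q$-norm of a random variable.

**Assumption 1 (Mixture model).** The latent variable $Z$ takes values in $E=\{1,\dots,K\}$. The number $K\ge2$ and the weights $\pi_z=\mathbb P(Z=z)>0$ are fixed. Given $Z=z$, the coordinates of $\mathbf X=(X_1,\dots,X_p)$ are independent, with means $\mu_j(z)$ and variances at most $1$.

Any known variance bound can be scaled to $1$. The means are unrestricted. Write $\mathbf W=\mathbf X-\mu(Z)$.

**Assumption 2 (Moments and data).** Fix $q\in[2,\infty]$ and put $r=q/(q-1)$, with $r=1$ for $q=\infty$. For the coordinate $i$ of interest, the law of $(X_i,Z)$ is fixed, $\|X_i\|_q<\infty$, and $\mathbb E\operatorname{Var}[X_i\mid Z]>0$. An *outcome* is any variable $Y$, jointly distributed with $(\mathbf X,Z)$, with $\|Y\|_q\le1$. The data are an i.i.d. sample $\mathcal S_0$ of $m$ copies of $\mathbf X$, and an independent i.i.d. sample $\mathcal S$ of $n$ copies of $(\mathbf X,Y)$.

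For $q=2$ these are the moment conditions of Adams and Hansen. As in their model, where $Z$ is a function of an infinite sequence of regressors, $Y$ may depend on $Z$.

**Definition 1 (Separation exponents).** For $z\ne v$ let $a^{zv}=(\mu(z)-\mu(v))/2$ and
$$
I_{zv}=\frac12\sum_{j=1}^p\log\big(1+(a_j^{zv})^2\big),\qquad
\kappa_{zv}=\frac p{8m}\Big(\frac1{\pi_z}+\frac1{\pi_v}\Big),\qquad
J_{zv}=\frac{I_{zv}^2}{I_{zv}+\kappa_{zv}} .
$$
Put $I=\min_{z\ne v}I_{zv}$ and $J=\min_{z\ne v}J_{zv}$.

### 2.2. Target parameter and estimators

The assumption-lean target is
$$
\beta_i=\frac{\mathbb E\operatorname{Cov}[X_i,Y\mid Z]}{\mathbb E\operatorname{Var}[X_i\mid Z]} .
$$
A recovery map $f:\mathbb R^p\to E$ gives substitutes $\hat z_k=f(\mathbf x_k)$ for the observations in $\mathcal S$. The substitute adjustment estimator is
$$
\hat\beta_i^{\rm sub}=\frac{\sum_k(x_{i,k}-\hat\mu_i(\hat z_k))(y_k-\hat g(\hat z_k))}{\sum_k(x_{i,k}-\hat\mu_i(\hat z_k))^2},
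$$
where $\hat\mu_i$ and $\hat g$ are the averages of $x_{i,k}$ and $y_k$ within the groups defined by the substitutes. The oracle estimator $\hat\beta_i$ uses the true labels instead. Let $\delta(f)$ be the mislabeling rate $\mathbb P(f(\mathbf X)\ne Z)$, minimized over relabelings of $E$.

**Definition 2 (Oracle equivalence).** A map $\hat f$ computed from $\mathcal S_0$ is *oracle equivalent* if, for every $\epsilon>0$,
$$
\sup_{Y}\ \mathbb P\big(\sqrt n\,|\hat\beta_i^{\rm sub}-\hat\beta_i|>\epsilon\ \big|\ \mathcal S_0\big)\overset P\to0,
$$
where the supremum is over all outcomes.

The map is thus learned once and must work for every outcome. If it is oracle equivalent, any $\sqrt n$-limit law of the oracle estimator is also that of $\hat\beta_i^{\rm sub}$.

## 3. The threshold in a mixture model

Assumptions 1 and 2 are in force throughout.

### 3.1. The estimation error caused by mislabeling

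**Theorem 1.** *For each $\epsilon>0$ there are $C,\delta_0,n_0>0$, depending only on $\epsilon$, $q$ and the law of $(X_i,Z)$, such that*
$$
\mathbb P\big(|\hat\beta_i^{\rm sub}-\hat\beta_i|>C\,\delta(f)^{1/r}\big)\le\epsilon
$$
*for all $n\ge n_0$, all outcomes, and all fixed maps $f$ with $\delta(f)\le\delta_0$.*

**Remark 1.** This already strengthens the theorem of Adams and Hansen for their own rule. Combined with their Proposition 4, it shows that the estimated means need only be accurate with probability tending to one. It then suffices that $\mathrm{sep}(p)/n^{r/2}\to\infty$. For sub-Gaussian coordinates with variance factor $v_{\max}$, it suffices that $\liminf\mathrm{sep}(p)/\log n>25\,r\,v_{\max}$.

### 3.2. The mislabeling rate of a robust recovery map

The nearest-mean rule does not have an exponential rate under Assumption 1. Take means $\pm(1,\dots,1)$ and i.i.d. symmetric noise with $\mathbb P(|W_j|>x)\asymp(x\log x)^{-2}$. By Lévy's inequality, the rule errs with probability at least $\frac14\mathbb P(\max_j|W_j|>p)\asymp1/(p\log^2p)$, even with known means.

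We therefore use a different rule. Given vectors $h^{zv}=-h^{vz}$ and $c^{zv}=c^{vz}$ in $\mathbb R^p$, define
$$
T_{zv}(\mathbf x)=\sum_{j=1}^p\operatorname{arsinh}\Bigg(\frac{h_j^{zv}\,(x_j-c_j^{zv})}{\sqrt{1+(h_j^{zv})^2}}\Bigg).\tag{1}
$$
Set $f(\mathbf x)=z$ if $T_{zv}(\mathbf x)>0$ for all $v\ne z$, and $f(\mathbf x)=1$ if there is no such $z$. Let $\ell(y)=\log(1+y)$ for $y\ge0$ and $\ell(y)=y$ for $y<0$.

**Proposition 1.** *Write $h=h^{zv}$ and $d=\mu(z)-c^{zv}$. Then*
$$
\mathbb P\big(T_{zv}(\mathbf X)\le0\mid Z=z\big)\le e^{-\Gamma_{zv}},\qquad
\Gamma_{zv}=\frac12\sum_{j=1}^p\ell(2h_jd_j-h_j^2).
$$

With known means we can take $h=d=a^{zv}$, which gives $\Gamma_{zv}=I_{zv}$. With estimated means, $h$ has to be shrunk. The following algorithm does this for a chosen target exponent $L$.

**Algorithm 1 (Learning the recovery map).** The input is $\mathcal S_0$ and $L$. Put $\omega=\log\min(L,m)$, $R=\omega^2$ and $N=\lfloor m/\omega\rfloor$. Split $\mathcal S_0$ into parts $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of size $N$ and a remainder $\mathcal D_4$.

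1. *Subspace.* Let $\mathbb X$ be the $N\times p$ matrix with rows $\mathbf x_k\in\mathcal D_1$. Let $\hat B$ minimize $\sum_{k,l}B_{kl}\|\mathbf x_k-\mathbf x_l\|^2$ over symmetric matrices with
$$
B_{kl}\ge0,\qquad B_{kk}=0,\qquad B\mathbf 1=\mathbf 1,\qquad B+(\omega/N)\,\mathrm{Id}\succeq0 .
$$
Let $P$ be the spectral projection of $\hat B$ for the eigenvalues $\ge1/2$. Let $\Pi$ be the orthogonal projection onto the column space of $\mathbb X^TP$. Define $\|u\|_*^2=\|\Pi u\|^2+\|u\|^2/p$.

2. *Pilot labels.* Call a point of $\mathcal D_2$ dense if at least $N/\omega$ points of $\mathcal D_2$ are within $\|\cdot\|_*$-distance $2R$ of it. Choose a maximal set $u_1,\dots,u_{\hat K}$ of dense points with mutual $\|\cdot\|_*$-distances greater than $6R$. Put $\tilde f(\mathbf x)=z$ if $u_z$ is the only such point with $\|\mathbf x-u_z\|_*\le4R$. Otherwise put $\tilde f(\mathbf x)=0$.

3. *Means.* Let $\check\mu'(z)$ and $\check\mu(z)$ be the averages of the points with pilot label $z$ in $\mathcal D_3$ and $\mathcal D_4$, respectively. Let $m_z$ be the number of such points in $\mathcal D_4$.

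4. *Shrinkage.* For each pair put $\hat\kappa=\frac p8(m_z^{-1}+m_v^{-1})$, and let $t\in(0,1)$ solve $t^2\hat\kappa=(1-t)L$. Return the map $\hat f$ given by (1) with
$$
h^{zv}=t\,\frac{\check\mu(z)-\check\mu(v)}2,\qquad c^{zv}=\frac{\check\mu'(z)+\check\mu'(v)}2 .
$$

If a step is undefined, return a constant map. The algorithm uses neither $K$, the weights, nor $I$.

**Theorem 2.** *If $J\ge L\to\infty$, then $\mathbb P(\hat K=K)\to1$ and*
$$
\delta(\hat f)\le\exp\big\{-(1-o_P(1))\sqrt{LJ}\big\}.
$$

The choice $L=J$ gives the exponent $J$. For inference on $\beta_i$, the appropriate $L$ depends only on $n$ and $q$.

### 3.3. Asymptotics of the estimator

Put $L^*=\frac r2\log n$. The following is our main result.

**Theorem 3.**

1. *If $\liminf J/L^*>1$, then Algorithm 1 with $L=L^*$ is oracle equivalent.*

2. *Let $m,p,I_0\to\infty$ be any sequences such that $J_0=I_0^2/(I_0+p/(2m))$ satisfies $\limsup J_0/L^*<1$. For every method of computing $\hat f:\mathbb R^p\to\{1,2\}$ from $\mathcal S_0$, there are models with $K=2$, equal weights and $I\ge I_0$ in which $\hat f$ is not oracle equivalent. If $q=\infty$ or $p/m=o(I_0)$, the failure occurs for outcomes that do not depend on $\mathcal S_0$.*

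**Corollary 1.** *Let $q=2$. Suppose that $|\mu_j(z)-\mu_j(v)|\le b$ for all $j,z,v$, and that $\liminf\mathrm{sep}(p)/p>0$. If*
$$
\liminf\frac{\mathrm{sep}(p)}{\log n}>8+2b^2,
$$
*then Algorithm 1 with $L=\log n$ is oracle equivalent, however slowly $m\to\infty$.*

Indeed, $\log(1+x)\ge x/(1+x)$ gives $I\ge\mathrm{sep}(p)/(8+2b^2)$. Hence $\kappa_{zv}=o(I)$ and $J\sim I$.

### 3.4. Other estimators

The next bound applies to all estimators, including those that know the mixture.

**Theorem 4.** *Prescribe the weights and the means. Fix a pair $z\ne v$ with $\mu_i(z)\ne\mu_i(v)$, and suppose that $I_{zv}\to\infty$ and $\max_j\log(1+(a_j^{zv})^2)=o(I_{zv})$. There are conditional laws with these means and unit variances, and two outcomes $Y^+$ and $Y^-$, such that the observed data have the same law for both outcomes, while*
$$
|\beta_i^+-\beta_i^-|\ge\exp\{-(1+o(1))\,I_{zv}/r\}.
$$
*If $\limsup I_{zv}/L^*<1$, no estimator is $\sqrt n$-consistent for both outcomes, although the oracle estimator is.*

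When $p/m=o(\log n)$, the thresholds $J=L^*$ and $I=L^*$ agree to first order. In that range Algorithm 1 therefore attains the optimal threshold among all estimators.

One might expect this to hold for all $p$ and $m$, but it does not. The counterexample is a classical instrumental variable correction (Durbin, 1954).

Let $K=2$, $a=a^{12}$ and $\hat a=(\check\mu(1)-\check\mu(2))/2$. Assign the coordinates independently and uniformly to two sets $G_1,G_2$, and put $V_l=\sum_{j\in G_l}\hat a_jX_j$. With $C$ denoting sample covariances in $\mathcal S$, define
$$
\tilde\beta_i=\frac{C_{X_iY}C_{V_1V_2}-C_{X_iV_1}C_{V_2Y}}{C_{X_iX_i}C_{V_1V_2}-C_{X_iV_1}C_{V_2X_i}} .
$$

**Proposition 2.** *Let $K=2$ and $q=\infty$. Suppose that $\max_ja_j^2=o(\|a\|^2)$, $\|a\|^2/n\to\infty$ and $J\ge L\to\infty$. Then $\sqrt n(\tilde\beta_i-\hat\beta_i)\overset P\to0$ for every sequence of outcomes not depending on $\mathcal S_0$.*

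For example, take $m=n$, $I_0=n^2$ and $p\sim n^5/\sqrt{\log n}$, so that $J_0\sim2\sqrt{\log n}$. The models constructed for Theorem 3(2) then satisfy Proposition 2 with $L=\sqrt{\log n}$. Every method of substitute adjustment fails in one of these models, whereas $\tilde\beta_i$ succeeds in all of them.

## 4. Discussion

### 4.1. What the threshold means

The three ingredients of the threshold have separate origins. The exponent $I$ measures the worst-case overlap of the components. The term $\kappa$ is the cost of learning the means. The factor $r$ measures how strongly an outcome can concentrate on mislabeled observations.

The threshold is a worst-case statement over the conditional laws. A particular light-tailed model may permit better recovery, as in Remark 1.

### 4.2. Assumptions and possible extensions

We require a known variance bound. Without one, we may divide the data by a sequence $\sigma_n\to\infty$ before running Algorithm 1. This reduces $J$ by a factor $O(\sigma_n^4)$, and the proof of Theorem 2 does not use Assumption 2's conditions on $X_i$. In the setting of Corollary 1, $p\ge(\log n)^{1+\epsilon}$ then suffices, with $\sigma_n^2=\log\log n$.

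Two questions remain open when $p/m$ is at least of order $\log n$. First, we have not determined the threshold for arbitrary estimators. Second, for $q<\infty$ our sharp converse uses the uniformity over outcomes in Definition 2. For an outcome chosen before $\mathcal S_0$ is drawn, the converse is proved only below $\frac12\log n$. This is within a factor $r\le2$ of the sufficient condition.

## Appendix A. Proofs and auxiliary results

### A.1. Proof of Theorem 1

Relabel $f$ so that $\delta(f)=\mathbb P(f(\mathbf X)\ne Z)$, and write $x_k=x_{i,k}$. Let $T$ collect the vectors
$$
(N_z,U_z,V_z)=\frac1n\sum_k1(z_k=z)\,(1,x_k,y_k),\qquad z\in E,
$$
and define $\hat T$ likewise from the substitutes. Then $\hat\beta_i=\Psi(T)$ and $\hat\beta_i^{\rm sub}=\Psi(\hat T)$, where
$$
\Psi(T)=\frac{n^{-1}\sum_kx_ky_k-\sum_zU_zV_z/N_z}{n^{-1}\sum_kx_k^2-\sum_zU_z^2/N_z}.
$$

By the law of large numbers and Markov's inequality, the following hold with probability at least $1-\epsilon/2$ for large $n$, uniformly over outcomes:

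- $N_z\ge\pi_z/2$ for all $z$;
- the denominator is at least $\frac12\mathbb E\operatorname{Var}[X_i\mid Z]$;
- $|U_z|$, $|V_z|$ and $|n^{-1}\sum_kx_ky_k|$ are bounded by a constant.

On this event $\Psi$ is Lipschitz on a ball around $T$, with radius and Lipschitz constant depending only on the stated quantities. By Hölder's inequality, the $\ell_1$-distance from $T$ to $\hat T$ has expectation at most
$$
2\,\mathbb E\big[(1+|X_i|+|Y|)\,1(f(\mathbf X)\ne Z)\big]\le2(2+\|X_i\|_q)\,\delta(f)^{1/r}.
$$
Markov's inequality completes the proof. ∎

### A.2. Proof of Proposition 1

By Markov's inequality for $e^{-T_{zv}}$ and conditional independence, it suffices to prove the following lemma.

**Lemma 1.** *Suppose that $\mathbb EU=d$ and $\operatorname{Var}U\le1$. For $h\in\mathbb R$ and $\lambda=h/\sqrt{1+h^2}$,*
$$
\mathbb E\,e^{-\operatorname{arsinh}(\lambda U)}\le e^{-\ell(2hd-h^2)/2}.
$$

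*Proof.* By symmetry assume $h>0$. Since $e^{-\operatorname{arsinh}y}=\sqrt{1+y^2}-y$, Jensen's inequality bounds the expectation by
$$
F(d)=\frac{\sqrt{1+2h^2+h^2d^2}-hd}{\sqrt{1+h^2}}.
$$
This function satisfies
$$
\log F(d)=\tfrac12\log(1+\lambda^2)-\operatorname{arsinh}\frac{\lambda d}{\sqrt{1+\lambda^2}} .
$$

If $d\ge h/2$, put $A=1+2hd-h^2\ge1$ and $\rho=\sqrt{(1+h^2)/A}$. Expanding gives
$$
(hd+\rho)^2-(1+2h^2+h^2d^2)=(1+A\rho)(1-\rho)^2\ge0 .
$$
Hence $F(d)\le\rho/\sqrt{1+h^2}=A^{-1/2}$, as required.

If $d\le0$, the formula for $\log F$ gives $\log F(d)\le h^2/2-hd$, as required.

On $[0,h/2]$ the function $\log F$ is convex. It is at most the affine function $h^2/2-hd$ at both endpoints, and hence throughout. ∎

### A.3. Auxiliary results on Algorithm 1

For an $N\times N$ matrix $H$, let $\|H\|_{\infty\to1}=\max\{u^THv:u,v\in[-1,1]^N\}$. We use Grothendieck's inequality in the following form: $|\langle H,G\rangle|\le2\|H\|_{\infty\to1}$ whenever $G\succeq0$ has diagonal entries at most $1$.

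**Lemma 2.** *Let $\mathbb W$ have $N$ independent centered rows $\mathbf w_k\in\mathbb R^p$ with covariances $\preceq\mathrm{Id}$. Let $H$ be $\mathbb W\mathbb W^T$ with its diagonal set to zero. Then*
$$
\mathbb E\max_{u\in[-1,1]^N}\|\mathbb W^Tu\|\le N+2\sqrt{Np},\qquad
\mathbb E\|H\|_{\infty\to1}\le4N^2+16N\sqrt{Np}.
$$

*Proof.* Let $\mathcal C\subset\mathbb R^p$ be compact and $A\subseteq\{1,\dots,N\}$. Put $\mathbf g=\sum_{k\in A}\varepsilon_k\mathbf w_k$ with independent random signs, so that $\mathbb E\|\mathbf g\|\le\sqrt{Np}$. Symmetrization and the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) give
$$
\mathbb E\sup_{c\in\mathcal C}\sum_{k\in A}|\langle\mathbf w_k,c\rangle|\le N\sup_{c\in\mathcal C}\|c\|+2\,\mathbb E\sup_{c\in\mathcal C}\langle\mathbf g,c\rangle.\tag{2}
$$
Taking $\mathcal C$ to be the unit ball proves the first bound.

Next condition on the rows outside $A$, and apply (2) with $\mathcal C=\{\sum_{l\notin A}v_l\mathbf w_l:|v_l|\le1\}$. Then $\sup_{\mathcal C}\langle\mathbf g,c\rangle=\sum_{l\notin A}|\langle\mathbf g,\mathbf w_l\rangle|$, which has unconditional expectation at most $N\sqrt{Np}$. Together with the first bound, this shows that the $A\times A^c$ block of $H$ has expected norm at most $N^2+4N\sqrt{Np}$. Finally, $H$ is four times the average over all $A$ of these blocks, padded with zeros. ∎

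For the rest of this subsection assume $J\ge L\to\infty$. Write $A\lesssim B$ if $A\le\omega^CB$ for a constant $C$ and all large $n$. Every power of $\omega$ is both $o(\sqrt L)$ and $o(m)$. By Markov's inequality, a nonnegative variable with mean $\lesssim B$ is $\lesssim B$ with probability tending to one.

Put $s_{zv}=\|\mu(z)-\mu(v)\|^2$. Since $\kappa_{zv}\ge p/(2m)$ and $\log(1+x)\le x$, we have
$$
I\ge L,\qquad p/m\le2I^2/L,\qquad s_{zv}\ge8I.\tag{3}
$$

**Lemma 3.** *The rank of $\Pi$ is at most $2\omega$. With probability tending to one, for all $z\ne v$,*
$$
\|\Pi(\mu(z)-\mu(v))\|^2\gtrsim Ls_{zv}/I .
$$

*Proof.* We have $P\preceq2(\hat B+(\omega/N)\mathrm{Id})$. Hence $\operatorname{tr}P\le2\omega$ and $|P_{kl}|\le2\omega/N$. This gives the rank bound.

Condition on the true labels $z_k$ in $\mathcal D_1$. We may assume that the class sizes satisfy $n_z\ge\pi_zN/2$. Write $\mathbb X=M+\mathbb W$, where $M$ has rows $\mu(z_k)$, and set
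$$
\mathcal E=\sum_{k,l}\hat B_{kl}\|\mu(z_k)-\mu(z_l)\|^2=2\operatorname{tr}M^T(\mathrm{Id}-\hat B)M .
$$
The matrix $B^*_{kl}=1(z_k=z_l,\ k\ne l)/(n_{z_k}-1)$ is feasible for large $n$. Compare the objective at $\hat B$ and at $B^*$. The terms $\|\mathbf w_k\|^2$ cancel because all row sums equal one. With $H$ as in Lemma 2, we obtain
$$
\mathcal E\le-4\sum_{k,l}\hat B_{kl}\langle\mu(z_k)-\mu(z_l),\mathbf w_k\rangle+2\langle H,\hat B-B^*\rangle .
$$

Let $\Pi_0$ project onto the span of the mean differences, so that $\mathbb E\|\Pi_0\mathbf w_k\|^2\le K$. Apply Cauchy–Schwarz to the first term. For the second, add $(\omega/N)\mathrm{Id}$ to both matrices, which does not change the inner product, and apply Grothendieck's inequality. This gives
$$
\mathcal E\le4\Big(\mathcal E\sum_k\|\Pi_0\mathbf w_k\|^2\Big)^{1/2}+\frac{8\omega}N\|H\|_{\infty\to1}.
$$
By Lemma 2 and (3), with probability tending to one,
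$$
\mathcal E\lesssim N\big(1+\sqrt{p/m}\big)\lesssim NI/\sqrt L .
$$
Since $\hat B$ is stochastic, $\mathrm{Id}-\hat B\succeq\frac12(\mathrm{Id}-P)$. Therefore $\|(\mathrm{Id}-P)M\|_F^2\le\mathcal E$.

Fix $z\ne v$ and put $s=s_{zv}$. Let $g_k=1(z_k=z)/n_z-1(z_k=v)/n_v$. Then $\Delta=M^Tg$ equals $\mu(z)-\mu(v)$, and $\|g\|^2=O(1/N)$. Also, all entries of $Pg$ are at most $4\omega/N$ in absolute value. The vector
$$
u=\mathbb X^TPg=\Delta-M^T(\mathrm{Id}-P)g+\mathbb W^TPg
$$
lies in the range of $\Pi$. With probability tending to one,
$$
\|M^T(\mathrm{Id}-P)g\|^2\lesssim I/\sqrt L,\qquad
\|\mathbb W^TPg\|^2\lesssim1+p/m,
$$
$$
|\langle\mathbb W^TPg,\Delta\rangle|\le\|g\|\,\|\mathbb W\Delta\|\lesssim\sqrt s .
$$
The second estimate uses Lemma 2, and the third uses $\mathbb E\|\mathbb W\Delta\|^2\le Ns$. By (3), it follows that $\langle u,\Delta\rangle\ge s/2$ and $\|u\|^2\lesssim s+p/m\lesssim sI/L$. The claim follows from $\|\Pi\Delta\|^2\ge\langle u,\Delta\rangle^2/\|u\|^2$. ∎

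Let $\mathcal F$ be generated by $\mathcal D_1$, $\mathcal D_2$ and the pilot labels of the points in $\mathcal D_3\cup\mathcal D_4$. For a pair $z\ne v$, write $a=a^{zv}$ and $\kappa=\kappa_{zv}$, and define $\xi,\zeta$ by
$$
h^{zv}=t(a+\xi),\qquad\mu(z)-c^{zv}=a+\zeta .
$$

**Lemma 4.** *On $\mathcal F$-measurable events with probability tending to one, $\hat K=K$ and, after relabeling, the following hold for every pair. We have $\hat\kappa\sim\kappa$. Conditionally on $\mathcal F$, the vectors $\xi$ and $\zeta$ are independent, and*
$$
\mathbb E\xi\xi^T,\ \mathbb E\zeta\zeta^T\preceq\eta\,\mathrm{Id}+\Lambda,\qquad\text{where }\eta=o(1),\quad\Lambda\succeq0,\quad\operatorname{tr}\Lambda=o(I),\tag{4}
$$
$$
\mathbb E\|\xi\|^2\le2\kappa+o(I+\kappa),\qquad\|\xi\|^2\le2\kappa+o_P(I+\kappa).\tag{5}
$$

*Proof. The pilot.* Condition on $\mathcal D_1$ satisfying Lemma 3. Then $\mathbb E[\|\mathbf W\|_*^2\mid Z]\le2\omega+1$. The distances $D_{zv}=\|\mu(z)-\mu(v)\|_*$ satisfy $D_{zv}^2\gtrsim Ls_{zv}/I\ge8L$, so eventually $D_{zv}>14R$.

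Call a point good if its noise satisfies $\|\mathbf W\|_*\le R$. A point is bad with probability at most $3\omega^{-3}$. With probability tending to one, $\mathcal D_2$ therefore contains at most $N/\omega^2$ bad points, and at least $\pi_zN/2$ points from each class.

On this event every good point is dense. Every dense point is within $2R$ of a good point, and so within $3R$ of a component mean. Thus Step 2 selects exactly one point within $3R$ of each mean. After relabeling,
$$
\{\|\mathbf X-\mu(z)\|_*\le R\}\subseteq\{\tilde f(\mathbf X)=z\}\subseteq\{\|\mathbf X-\mu(z)\|_*\le7R\}.\tag{6}
$$
Consequently $\mathbb P(\tilde f=z)\to\pi_z$. For $w\ne z$, Markov's inequality gives
$$
\mathbb P(\tilde f=z\mid Z=w)\le\frac{4(2\omega+1)}{D_{zw}^2}\lesssim\frac I{Ls_{zw}}\le\frac1{8L}.\tag{7}
$$
With probability tending to one, the numbers of points with pilot label $z$ in $\mathcal D_3$ and $\mathcal D_4$ are $(1+o(1))\pi_zN$ and $(1+o(1))\pi_zm$. In particular $\hat\kappa\sim\kappa$.

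*Proof of (4).* Given $\mathcal F$, the points of $\mathcal D_3\cup\mathcal D_4$ are independent. Those with pilot label $z$ have the law $Q_z$ of $\mathbf X$ given $\tilde f=z$. This proves that $\xi$ and $\zeta$ are independent.

Decompose $\mathbf X-\mu(z)=\mathbf W+(\mu(Z)-\mu(z))$. Using $\mathbb E\mathbf W\mathbf W^T\preceq\mathrm{Id}$ and (7), we get
$$
\mathbb E_{Q_z}(\mathbf X-\mu(z))(\mathbf X-\mu(z))^T\preceq C\,\mathrm{Id}+\Lambda_z,\qquad\Lambda_z\succeq0,\quad\operatorname{tr}\Lambda_z\lesssim I/L .
$$
Hence the bias $b_z=\mathbb E_{Q_z}\mathbf X-\mu(z)$ satisfies $\|b_z\|^2\le C+\operatorname{tr}\Lambda_z=o(I)$. An average of $k$ draws from $Q_z$ has second moment matrix about $\mu(z)$ at most $b_zb_z^T+(C\,\mathrm{Id}+\Lambda_z)/k$. Both $\xi$ and $\zeta$ are signed half-sums of two such errors with $k\to\infty$. This proves (4).

*Proof of (5).* By (6), $\|\mathbf X-\mu(z)\|^2\le49R^2p$ under $Q_z$. Splitting according to whether $Z=z$, and using (7), gives
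$$
\mathbb E_{Q_z}\|\mathbf X-\mu(z)\|^2\le\frac{\pi_zp+49R^2p\,\mathbb P(\tilde f=z,\ Z\ne z)}{\mathbb P(\tilde f=z)}=(1+o(1))p .
$$
Write $\xi=\mathbb E\xi+\sum_k\mathbf g_k$, with one independent centered term for each point of $\mathcal D_4$ having pilot label $z$ or $v$. Let $\Sigma$ be the covariance matrix of $\xi$. Then
$$
\|\mathbb E\xi\|^2=o(I),\qquad\operatorname{tr}\Sigma\le(2+o(1))\kappa,\qquad\|\mathbf g_k\|^2\lesssim\kappa/m .
$$
This gives the first part of (5).

The sum $\sum_k\|\mathbf g_k\|^2$ has mean $\operatorname{tr}\Sigma$ and variance $\lesssim\kappa^2/m$. The sum $\sum_{k\ne l}\langle\mathbf g_k,\mathbf g_l\rangle$ has second moment at most $2\operatorname{tr}\Sigma^2\le2\|\Sigma\|_{\rm op}\operatorname{tr}\Sigma$, which is $o(I\kappa)$ by (4). Chebyshev's inequality and Cauchy–Schwarz give the second part. ∎

### A.4. Proofs of Theorem 2 and Theorem 3(1)

Work conditionally on $\mathcal F$, along any sequence of realizations in the events of Lemma 4. Fix a pair, and write $I'=I_{zv}\ge I$. The shrinkage factor $t$ is $\mathcal F$-measurable. With $h=t(a+\xi)$ and $d=a+\zeta$, the arguments of $\ell$ in Proposition 1 are
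$$
y_j=2h_jd_j-h_j^2=t\big[(2-t)a_j^2+2(1-t)a_j\xi_j+2a_j\zeta_j+2\xi_j\zeta_j-t\xi_j^2\big].\tag{8}
$$
Fix $\tau\in(0,1)$. Call $j$ small if $a_j^2\le\tau$ and $\Lambda_{jj}\le\tau$, and large otherwise.

*Large coordinates.* There are $O(I')$ of these. By (4), the sum of $\xi_j^2+\zeta_j^2$ over them is $o_P(I')$. Young's inequality in (8) gives
$$
y_j\ge(1-\tau)\,t(2-t)\,a_j^2-\frac{4t}\tau(\xi_j^2+\zeta_j^2).
$$
The function $\ell$ is increasing and $1$-Lipschitz, and $\log(1+\gamma x)\ge\gamma\log(1+x)$ for $\gamma\in[0,1]$ and $x\ge0$. Therefore
$$
\sum_{\rm large}\ell(y_j)\ge(1-\tau)\,t(2-t)\sum_{\rm large}\log(1+a_j^2)-o_P(tI').\tag{9}
$$

*Small coordinates.* In this step restrict all vectors to the small coordinates. Then $\|a\|^2\le4I'$. By (4), $\langle a,\xi\rangle$ and $\langle a,\zeta\rangle$ are $o_P(I')$. By independence, (4) and (5),
$$
\mathbb E\langle\xi,\zeta\rangle^2\le\eta\,\mathbb E\|\xi\|^2+(\eta+\operatorname{tr}\Lambda)\operatorname{tr}\Lambda=o(I'^2),
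$$
where we used $\kappa\le I'^2/L$. Hence (8) and (5) give
$$
\sum_{\rm small}y_j\ge t(2-t)\sum_{\rm small}\log(1+a_j^2)-2t^2\kappa-o_P(tI'+t^2\kappa).\tag{10}
$$
Moreover, $\ell(y_j)\ge y_j-\frac12\max(y_j,0)^2\ge y_j-2h_j^2d_j^2$. For large $n$, every small coordinate has $\mathbb Ed_j^2\le6\tau$. Independence and (5) therefore give
$$
\mathbb E\sum_{\rm small}h_j^2d_j^2\le C\tau\,t^2(I'+\kappa),\tag{11}
$$
with $C$ independent of $\tau$.

*Conclusion.* Combine (9), (10) and (11), using Markov's inequality. Since $\tau$ is arbitrary,
$$
\Gamma_{zv}\ge t(2-t)I'-t^2\kappa-o_P(tI'+t^2\kappa).
$$
Put $u=tI'$. Since $t^2\hat\kappa=(1-t)L$ and $\hat\kappa\sim\kappa$, this reads
$$
\Gamma_{zv}\ge u+(1-t)(u-L)-o_P(u+L).
$$
We also have
$$
(1+o(1))J_{zv}=\frac{I'^2}{I'+\hat\kappa}=\frac{u^2}{tu+(1-t)L}\le\max\{u,\ u^2/L\}.
$$
As $J_{zv}\ge J\ge L$, it follows that $u\ge(1-o(1))\sqrt{LJ}\ge(1-o(1))L$. Thus $\Gamma_{zv}\ge(1-o_P(1))\sqrt{LJ}$. Proposition 1 and a union bound over the pairs prove Theorem 2.

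If $L=L^*$ and $\liminf J/L^*>1$, Theorem 2 gives $\delta(\hat f)=o_P(n^{-r/2})$. Applying Theorem 1 conditionally on $\mathcal S_0$ proves Theorem 3(1). ∎

### A.5. Proof of Theorem 4

Write $a=a^{zv}$, $c=(\mu(z)+\mu(v))/2$ and $u_j=\operatorname{arsinh}a_j$. Let $S=1(Z=z)-1(Z=v)$. In the classes $z$ and $v$, let $X_j=c_j+\varepsilon_j\cosh u_j$, where the signs $\varepsilon_j$ are conditionally independent with
$$
\mathbb P(\varepsilon_j=\pm1\mid Z)=\frac{e^{\pm Su_j}}{2\cosh u_j}.
$$
The means are $c_j+Sa_j$ and the variances are $1$. In any other class $w$, let $X_j=\mu_j(w)\pm1$ with equal probabilities.

Let $p_z,p_v$ be the two conditional mass functions of $\mathbf X$. Put $\varpi=\min(\pi_zp_z,\pi_vp_v)$ and $\epsilon=\sum_{\mathbf x}\varpi(\mathbf x)$. Since $\prod_j\cosh u_j=e^{I_{zv}}$, Jensen's inequality for uniform signs $\varepsilon_j'$ gives
$$
\epsilon\ge\min(\pi_z,\pi_v)\,e^{-I_{zv}}\,\mathbb E\,e^{-|\sum_j\varepsilon'_ju_j|}\ge\min(\pi_z,\pi_v)\,e^{-I_{zv}-\|u\|}.
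$$
For $x\ge0$ we have $\tanh x\ge x/(1+x)$, and hence $\log\cosh x\ge x^2/(2(1+x))$. Therefore
$$
\|u\|^2\le2I_{zv}\big(1+\max_j|u_j|\big)=o(I_{zv}^2),
$$
and $\epsilon\ge e^{-(1+o(1))I_{zv}}$.

Introduce an event $O$ as follows. Given $\mathbf X=\mathbf x$ and $Z=w\in\{z,v\}$, it has probability $\varpi(\mathbf x)/(\pi_wp_w(\mathbf x))$. It does not occur in the other classes. Then $\mathbb P(O)=2\epsilon$. Given $O$, the sign $S$ is uniform and independent of $\mathbf X$. Put
$$
Y^\pm=\pm(2\epsilon)^{-1/q}\,S\,1_O .
$$
Both outcomes have $L^q$-norm $1$, and $(\mathbf X,Y^+)$ has the same law as $(\mathbf X,Y^-)$. On the other hand,
$$
\beta_i^\pm=\mathbb E[(X_i-\mu_i(Z))Y^\pm]=\mp a_i(2\epsilon)^{1/r}.
$$
This proves the bound. If $\limsup I_{zv}/L^*<1$, then $\sqrt n\,|\beta_i^+-\beta_i^-|\to\infty$, so no estimator is $\sqrt n$-consistent for both.

Finally, $X_i$ is bounded and $\|Y^\pm\|_2\le1$. By Chebyshev's inequality, every average in $\Psi(T)$ from Section A.1 is within $O_P(n^{-1/2})$ of its mean. So the oracle estimator is $\sqrt n$-consistent. ∎

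### A.6. Proof of Theorem 3(2)

Suppose first that $p/m=o(I_0)$ along a subsequence, so that $J_0\sim I_0$ there. Apply Theorem 4 with $a_i=1$, and with the other $a_j$ equal and chosen so that $I=I_0$. Its hypotheses hold because $p\to\infty$. An oracle equivalent map would give a $\sqrt n$-consistent estimator for both $Y^+$ and $Y^-$, which is impossible.

Otherwise $I_0=O(p/m)=o(p)$, which we now assume.

*The models.* Choose $\gamma>0$ so small that $I_1=(1+\gamma)I_0$ satisfies
$$
J_1=\frac{I_1^2}{I_1+p/(2m)}\le(1-3\gamma)L^*
$$
eventually. Code the class by a uniform sign $S$. Given $S$, let $X_i$ be $0$ or $2S$ with equal probabilities. Independently, let the other coordinates have the law $\mathcal N_{S\theta}$, where $\mathcal N_\theta=\mathcal N(\theta,\mathrm{Id}_{p-1})$.

Give $\theta$ the prior $\mathcal N(0,\rho\,\mathrm{Id})$ with $\rho=2I_1/p\to0$. Under this prior, $I=(1+o_P(1))I_1$ and $\max_ja_j^2=o_P(\|a\|^2)$.

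Condition on $\mathcal S_0$ and also on its true labels. The posterior of $\theta$ is Gaussian, with some mean $\theta_0$ and covariance at most $\rho\,\mathrm{Id}$. Marginally, $\theta_0\sim\mathcal N(0,\rho^2(\rho+1/m)^{-1}\mathrm{Id})$. Hence $\|\theta_0\|^2=(2+o_P(1))J_1$. With probability tending to one,
$$
\Phi(-\|\theta_0\|)\ge\epsilon_n:=n^{-(1-\gamma)r/2},
$$
where $\Phi$ is the standard normal distribution function.

*A lower bound on mislabeling.* Let $A$ be the set of values of the other coordinates for which $\hat f=1$ when $X_i=0$. Put
$$
e(\theta)=\tfrac12\big(\mathcal N_\theta(A^c)+\mathcal N_{-\theta}(A)\big).
$$
Given $X_i=0$, the mislabeling rates under the two possible matchings of labels are $e(\theta)$ and $1-e(\theta)$.

The reflection $\theta'=2\theta_0-\theta$ has the same posterior law as $\theta$, and $\|\theta+\theta'\|=2\|\theta_0\|$. Apply the Neyman–Pearson lemma to $\mathcal N_\theta$ against $\mathcal N_{-\theta'}$, and to $\mathcal N_{\theta'}$ against $\mathcal N_{-\theta}$. This gives
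$$
2\Phi(-\|\theta_0\|)\le e(\theta)+e(\theta')\le2-2\Phi(-\|\theta_0\|).
$$
The function $e$ is $1$-Lipschitz. By the Gaussian Poincaré inequality, its posterior variance is at most $\rho$, so $e(\theta)-e(\theta')=o_P(1)$.

It follows that, with probability tending to one, $\min(e,1-e)\ge\epsilon_n$ at one or both of $\theta$ and $\theta'$. By symmetry this holds at $\theta$ with probability at least $1/2-o(1)$. We can therefore fix deterministic $\theta$ with $I\ge I_0$ and $\max_ja_j^2=o(\|a\|^2)$ such that, with probability at least $1/3$ over $\mathcal S_0$,
$$
\min\{e(\theta),1-e(\theta)\}\ge\epsilon_n.\tag{12}
$$
Condition on such an $\mathcal S_0$. Note that $n\epsilon_n\to\infty$ and $\sqrt n\,\epsilon_n^{1/r}\to\infty$.

*An outcome for general $q$.* Since $\mathbb EX_i=0$, we can name the two labels $v_+,v_-$ so that
$$
\mathbb E[X_i1(\hat f=v_-)]\le0\le\mathbb E[X_i1(\hat f=v_+)].
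$$
By (12), one of the events $\{X_i=0,S=1,\hat f=v_-\}$ and $\{X_i=0,S=-1,\hat f=v_+\}$ has probability at least $\epsilon_n/4$. The two cases are symmetric, so suppose it is the first, and call it $O$.

Let $Y=\mathbb P(O)^{-1/q}1_O$. Its sample mean is $\bar y=(1+o_P(1))\mathbb P(O)^{1/r}$. Since $X_i=0$ and $S=1$ on $O$,
$$
\hat\beta_i=-(1+o_P(1))\,\bar y,\qquad\hat\beta_i^{\rm sub}=-\bar y\,\hat\mu_i(v_-)/\hat D,
$$
where $\hat D=n^{-1}\sum_k(x_{i,k}-\hat\mu_i(\hat z_k))^2$.

One of the values $-2,0,2$ is at distance at least $1$ from both group means. Thus $\hat D\ge1/5$ with probability tending to one. The size of the group $v_-$ diverges, so $\hat\mu_i(v_-)\le o_P(1)$. Therefore $\hat\beta_i^{\rm sub}-\hat\beta_i\ge(1-o_P(1))\bar y$. As $\sqrt n\,\bar y\overset P\to\infty$, the map is not oracle equivalent.

*A fixed outcome for $q=\infty$.* Take $Y=S$, for which $\hat\beta_i=0$. In group $v$, let $n_\pm(v)$ count the observations with $S=\pm1$, and let $t_\pm(v)$ count those with $X_i=\pm2$. The denominator of $\hat\beta_i^{\rm sub}$ is at most $4n$. Its numerator is
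$$
4\sum_v\frac{t_+(v)\,n_-(v)+t_-(v)\,n_+(v)}{n_+(v)+n_-(v)},
$$
where the sum is over nonempty groups.

With probability tending to one, there are groups $w_+,w_-$ with $t_\pm(w_\pm)\ge n/10$. Hence
$$
\hat\beta_i^{\rm sub}\ge\frac{n_-(w_+)+n_+(w_-)}{10n}.
$$
If $w_+=w_-$, the numerator here is at least $n/10$. Otherwise it counts the mislabelings under one of the two matchings. By (12), both counts exceed $n\epsilon_n/4$ with probability tending to one. In either case $\hat\beta_i^{\rm sub}\ge\epsilon_n/40$ eventually. Since $r=1$, we have $\sqrt n\,\epsilon_n\to\infty$. ∎

### A.7. Proof of Proposition 2

Code the class by $S=\pm1$, and let a subscript $l$ denote restriction to the coordinates in $G_l$. By Chebyshev's inequality, $\|a_l\|^2\ge\|a\|^2/3$ for both $l$ with probability tending to one. Condition on such a split.

We have $\hat a=a+\xi$ and $I\le\|a\|^2/2$. Lemma 4 therefore gives
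$$
\langle\hat a_l,a_l\rangle=(1+o_P(1))\|a_l\|^2,\qquad\|\hat a\|^2=O_P(\|a\|^2+\kappa),
$$
and $\langle\hat a_l,b\rangle=O_P(\|a\|\,\|b\|)$ for every deterministic vector $b$.

The estimator $\tilde\beta_i$ is invariant under invertible affine changes of each $V_l$. We may thus replace $V_l$ by $S+N_l$, where $N_l=\langle\hat a_l,\mathbf W_l\rangle/\langle\hat a_l,a_l\rangle$. Given $\mathcal S_0$ and $Z$, the variables $N_1$ and $N_2$ are independent and centered, with second moments $O_P(1/J)=o_P(1)$.

For each of the bounded variables $U\in\{1,S,X_i,Y\}$, we have $\|\mathbb E[U\mathbf W_l]\|\le\|U\|_2$. Hence
$$
\mathbb E[UN_l\mid\mathcal S_0]=O_P(1/\|a\|)=o_P(n^{-1/2}),\qquad\operatorname{Var}[UN_l\mid\mathcal S_0]=o_P(1).
$$
Likewise, $N_1N_2$ has conditional mean zero and conditional variance $o_P(1)$. So replacing $V_1$ and $V_2$ by $S$ changes each sample covariance in $\tilde\beta_i$ by $o_P(n^{-1/2})$.

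After this replacement the formula is exactly $\hat\beta_i$. Its denominator converges to $\operatorname{Var}(S)\,\mathbb E\operatorname{Var}[X_i\mid Z]>0$, and the claim follows. ∎
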